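\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\expec}{\mathbb{E}}
\DeclareMathOperator{\Bin}{Bin}

\title{Knuth's divorce problem in almost all marriage markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

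\begin{document}
\maketitle

\begin{abstract}
\noindent We study how stability can be reached in a typical marriage market. In a `divorce', the two members of a blocking pair marry, and so do the two partners they abandon. Knuth asked in 1976 whether every matching can be turned into a stable one by divorces and, if so, whether a short sequence suffices. Examples of Tamura and of Tan and Su show that the first question has a negative answer in general. We show that both questions have a positive answer in almost all markets: among markets with $n$ men and $n$ women, the fraction in which every matching can be made stable by at most $14n$ divorces tends to $1$. The linear bound is best possible up to the constant. Moreover, in almost all markets each matching can reach either exactly one stable matching or all of them, and a single poorly matched couple is enough to guarantee the second alternative. It follows that random divorces lead to stability from every starting point in almost every market.
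\end{abstract}

\section{Introduction}

Stability is the standard solution concept for two-sided matching markets. One reason for expecting it to arise without a clearinghouse is that an unstable matching contains a man and a woman who would both gain by leaving their partners for each other. \citet*{knuth1976} considered the process in which such a pair marry and their abandoned partners then marry one another, an operation now called a \emph{divorce} or \emph{b-interchange}. He observed that the process can cycle, and asked two questions. Can a stable matching always be reached if the divorces are chosen well? If so, can it be reached quickly? The problem was taken up again by \citet*{gusfield1989}, and the first question was answered in the negative by \citet*{tamura1993} and, independently, by \citet*{tan1995}. Later work has concerned the complexity of deciding whether a given matching can be made stable \citep*{manlove2013,cechlarova2019}. \citet*{chen2019} proved that this is NP-hard when preference lists may be incomplete, and left open whether shortest successful sequences have polynomial length.

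All of these results concern specially constructed markets. They do not say whether Knuth's questions have a positive answer for most markets, for few, or for almost none. A typical market has $n!$ matchings to account for, and a single small trap among them is enough for a negative answer.

Here, we settle both questions for almost all markets. With probability tending to $1$ under uniformly random preferences, \emph{every} matching can be turned into a stable matching by at most $14n$ divorces (Theorem~\ref{thm:main}). We also describe which stable matchings can be reached: each matching can reach either exactly one of them or all of them, and only a quasi-polynomial number of matchings fail to reach them all (Theorem~\ref{thm:all}). As far as we know, these are the first results on the divorce process in random markets.

The paths we construct do not approach stability gradually. We first use divorces to make almost every agent unhappy, which creates a great deal of freedom, and only then assemble the desired stable matching. The main difficulty is in getting started, since a matching that is nearly stable may offer no choice of divorce at all.

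\paragraph*{Roadmap} Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the results, Section~\ref{sec:dynamics} gives a consequence for decentralised dynamics, and Section~\ref{sec:related} discusses earlier work. The results are deduced from a theorem about random scores, which is stated in Section~\ref{sec:scores} and proved in Sections~\ref{sec:overview}--\ref{sec:finish}.

\subsection{Model}\label{sec:model}

A \emph{market of size $n$} consists of $n$ men and $n$ women, together called \emph{agents}, each of whom has a strict ranking of all agents of the opposite sex. We write $\cI(n)$ for the set of all $(n!)^{2n}$ such markets. The \emph{rank} $r(u,z)$ is the position of $z$ in the ranking of $u$, so that $u$'s favourite has rank $1$.

A \emph{pair} consists of a man and a woman, and we write the pair $\{u,z\}$ as $uz$ or $zu$. A \emph{partial matching} is a set of disjoint pairs, and a \emph{matching} is a partial matching with $n$ pairs. The pairs in a matching $M$ are its \emph{couples}, and $M(u)$ denotes the partner of $u$. A pair $uz$ \emph{blocks} $M$ if $u$ prefers $z$ to $M(u)$ and $z$ prefers $u$ to $M(z)$. A matching is \emph{stable} if no pair blocks it. Every market has a stable matching \citep*{gale1962}.

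Suppose that $mw$ and $m'w'$ are couples of $M$ and that $mw'$ blocks $M$. The \emph{divorce} that \emph{satisfies} $mw'$ replaces these two couples by $mw'$ and $m'w$. No condition is placed on the preferences of $m'$ and $w$. We say that $M$ can \emph{reach} $M'$ if some sequence of divorces, possibly empty, turns $M$ into $M'$. The \emph{divorce digraph} has the matchings as its vertices and the divorces as its edges, so its sinks are the stable matchings. Figure~\ref{fig:tamura} shows a market in which some vertices cannot reach a sink.

\begin{figure}[ht]
\centering
$\begin{array}{l@{\qquad\qquad}l}
m_1:\ w_1\ w_3\ w_2\ w_4 & w_1:\ m_2\ m_4\ m_1\ m_3\\
m_2:\ w_2\ w_4\ w_3\ w_1 & w_2:\ m_3\ m_1\ m_2\ m_4\\
m_3:\ w_3\ w_1\ w_4\ w_2 & w_3:\ m_4\ m_2\ m_3\ m_1\\
m_4:\ w_4\ w_2\ w_1\ w_3 & w_4:\ m_1\ m_3\ m_4\ m_2
\end{array}$
\caption{The example of \citet*{tamura1993}. The matching $\{m_1w_1,m_2w_2,m_3w_4,m_4w_3\}$ is blocked only by $m_4w_1$, and the next matching is blocked only by $m_3w_3$. These two divorces increase all indices by one modulo $4$, so the process cycles forever.}
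\label{fig:tamura}
\end{figure}

We will use the fact that a divorce cannot be undone directly.

\begin{observation}\label{obs:undo}
If a divorce replaces $mw$ and $m'w'$ by $mw'$ and $m'w$, then neither $mw$ nor $m'w'$ blocks any matching that contains $mw'$ and $m'w$.
\end{observation}

\noindent Indeed, if $mw'$ was the blocking pair, then $m$ prefers $w'$ to $w$ and $w'$ prefers $m$ to $m'$. The other case is symmetric.

\subsection{Results on the divorce digraph}\label{sec:results}

Our first result answers both of Knuth's questions for almost all markets.

\begin{theorem}\label{thm:main}
Let $\cI^*(n)$ be the set of markets in $\cI(n)$ in which every matching can reach a stable matching by at most $14n$ divorces. Then
\[
\lim_{n\to\infty}\frac{\abs{\cI^*(n)}}{\abs{\cI(n)}}=1 .
\]
\end{theorem}

We have not optimised the constant, but the order is correct: in almost all markets some matchings need $(1/2-o(1))n$ divorces (see Section~\ref{sec:overview}).

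A typical market has many stable matchings, and the two sides fare very differently in the extreme ones \citep*{pittel1989,pittel1992}. Our second result shows that the starting point almost never restricts the choice between them.

\begin{theorem}\label{thm:all}
There is a constant $C$ such that the following hold in a fraction $1-o(1)$ of the markets in $\cI(n)$.
\begin{enumerate}[label=(\roman*)]
\item Every matching can reach either exactly one stable matching or all of them, and in either case each can be reached by at most $14n$ divorces.
\item Every matching containing a couple $mw$ with $r(m,w)\,r(w,m)\geq n(\log n)^C$ can reach all stable matchings.
\item At most $\exp((\log n)^C)$ matchings fail to reach all stable matchings, and each of these differs from some stable matching in at most $(\log n)^C$ couples.
\end{enumerate}
\end{theorem}

The threshold in (ii) is best possible up to the logarithmic factor. By Theorem~\ref{thm:pittel} below, almost every market has more than one stable matching, and in one of them some man has a partner of rank at least $(1-o(1))n/\log n$. That matching can reach only itself.

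\subsection{Implications for decentralised matching}\label{sec:dynamics}

By a \emph{divorce dynamic} we mean a Markov chain on the matchings which stays put at stable matchings, and which otherwise performs a random divorce, giving positive probability to each blocking pair. One example is the chain that satisfies a uniformly random blocking pair. In the market of Figure~\ref{fig:tamura} every divorce dynamic fails to converge from some starting points, but this behaviour is rare.

\begin{proposition}\label{prop:dynamics}
In a fraction $1-o(1)$ of the markets in $\cI(n)$, every divorce dynamic converges almost surely to a stable matching from every initial matching. If the initial matching is as in Theorem~\ref{thm:all}(ii), then each stable matching is the limit with positive probability.
\end{proposition}

\noindent This follows from Theorems~\ref{thm:main} and~\ref{thm:all}, since a finite Markov chain in which every state can reach an absorbing state is almost surely absorbed. We make no claim about the time taken, as a random sequence of divorces need not resemble the short ones that we construct.

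\subsection{Related work in matching theory}\label{sec:related}

Our results lie between the literature on paths to stability and the literature on random markets.

For Knuth's process, \citet*{tamura1993} gave a counterexample of every size $n\geq4$, while \citet*{tan1995} showed that there is none for $n\leq 3$. The situation is different if abandoned partners are allowed to remain single. \citet*{roth1990} proved that a stable matching can then always be reached (see also \citealp*{abeledo1995}), although random paths may be exponentially long \citep*{ackermann2011}. For that variant, \citet*{rudov2024} characterised the markets in which every unstable matching can reach every stable one, and reported simulations suggesting that most large markets have this property. His theorem is the closest analogue of Theorem~\ref{thm:all} that we know. These arguments do not carry over to divorces, because an agent who is forced into a new marriage may like it and refuse the next step. We do borrow from Roth and Vande Vate the device of enlarging an internally stable set of agents, which appears in Lemma~\ref{lem:settle}.

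The study of random markets goes back to \citet*{wilson1972} and \citet*{knuth1976}. We use the representation of preferences by independent scores from \citet*{pittel1989}, together with his estimates for the number of stable matchings and for the ranks in them.

Results of a similar form are known for normal-form games. \citet*{johnston2023,johnston2026} showed that, in almost all generic games with many players and a pure Nash equilibrium, best-response paths lead from every non-equilibrium profile to every pure equilibrium. Their proofs route paths through one large family of states and treat the ways in and out of that family separately, and we use the same general scheme. The individual steps are different. In a random game the best responses at different profiles are largely independent, whereas here $n!$ states are governed by only $2n$ rankings.

\section{Markets with random scores}\label{sec:scores}

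For each agent $u$ and each agent $z$ of the opposite sex, let $s(u,z)$ be uniform on $[0,1)$, with all $2n^2$ of these \emph{scores} independent. Each agent ranks the opposite sex in increasing order of score, so \emph{low scores are good}. The resulting market is uniform on $\cI(n)$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. We assume throughout that $n$ is large, and set
\[
L=\log n,\qquad \theta=L^{12}/n,\qquad N=\lceil n/L^2\rceil .
\]

The \emph{weight} of a pair $uz$ is $\omega(uz)=s(u,z)\,s(z,u)$, and the pair is \emph{close} if its weight is at most $\theta$. A \emph{square} is a set of two men and two women in which all four pairs are close. If a matching contains two couples inside a square, then \emph{switching} the square replaces them by its other two pairs. Our technical result is as follows.

\begin{theorem}\label{thm:scores}
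With high probability, the following hold for every matching $M$.
\begin{enumerate}[label=(\alph*)]
\item If $M$ can reach a matching containing a couple that is not close, then $M$ can reach each stable matching by at most $14n$ divorces.
\item Otherwise, $M$ can reach exactly one stable matching. It does so by at most $n/2$ divorces, which switch pairwise disjoint squares.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} and Theorem~\ref{thm:all}(i) follow at once. The rest of Theorem~\ref{thm:all} follows, with $C=54$, from three routine estimates given below. By Lemma~\ref{lem:ranks}, with high probability every close pair $mw$ satisfies
\[
r(m,w)\,r(w,m)\leq 4n^2\theta+20nL+25L^2<nL^{13},
\]
which gives (ii). With high probability there are at most $L^{53}$ squares (Lemma~\ref{lem:squares}) and at most $n^2$ stable matchings (Theorem~\ref{thm:pittel} and Markov's inequality). A matching in case (b) is determined by a stable matching and a set of disjoint squares. There are therefore at most $n^22^{L^{53}}$ such matchings, and each differs from a stable matching in at most $2L^{53}$ couples. This gives (iii).

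\section{Proof of Theorem~\ref{thm:scores}}\label{sec:overview}

We now reduce Theorem~\ref{thm:scores} to three lemmas, indicating the idea behind each one. Their proofs occupy the later sections.

A market like that of Figure~\ref{fig:tamura} could be hidden inside a large market as a small group of agents who all rank one another highly. The first lemma rules this out. A divorce that involves only close pairs switches a square, and squares do not overlap.

\begin{lemma}\label{lem:squares}
With high probability there are at most $L^{53}$ squares, and they are pairwise disjoint.
\end{lemma}

So any attempt to repair a matching either succeeds quickly or creates a couple that is not close. Such a couple has many opportunities for divorce, and we use them to spread unhappiness through the market until we reach a matching of the following kind.

\begin{definition}
A pair is \emph{very bad} if both of its scores are at least $1/2$. A matching is \emph{disordered} if all but at most $3N$ of its couples are very bad.
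\end{definition}

The obstacle is that we need this to work from all $n!$ matchings, while a single couple has too few opportunities to survive a union bound of that size. We therefore first arrange that no blocking pair lies among the close couples. There are typically only $n^{O(k)}$ such matchings with $k$ couples that are not close, and $k$ couples have enough opportunities between them to overcome this smaller factor.

\begin{lemma}\label{lem:disorder}
With high probability, every matching $M$ can reach a stable or a disordered matching by at most $12n$ divorces. If $M$ contains a couple that is not close, then it can reach a disordered matching by at most $12n$ divorces.
\end{lemma}

In a disordered matching the very bad couples form a reserve, with whose help almost any two agents can be married. We use this to reach a matching in which nobody is better off than in a chosen stable matching $S$. From there, the couples of $S$ can be formed one by one.

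\begin{lemma}\label{lem:finish}
With high probability, every disordered matching can reach every stable matching by at most $n+O(n/L)$ divorces.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scores}]
Assume the conclusions of the three lemmas. Call a divorce \emph{close} if the two couples it removes and the two it creates are all close, so that it switches a square.

In any sequence of close divorces, no square is switched twice. Indeed, the squares are disjoint, so between two consecutive switches of one square its agents would keep their partners, contradicting Observation~\ref{obs:undo}. Hence such a sequence switches pairwise disjoint squares, and has length at most $n/2$.

For (a), take a shortest sequence of divorces from $M$ to a matching containing a couple that is not close. All divorces in it but the last are close, so it has length at most $n/2+1$. By Lemmas~\ref{lem:disorder} and~\ref{lem:finish}, we can continue to any stable matching using at most $13n+O(n/L)$ further divorces.

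For (b), note that $M$ cannot reach a disordered matching, so it can reach a stable matching by Lemma~\ref{lem:disorder}. Let $\cQ$ be the set of squares switched by the divorces available at $M$. Every sequence of divorces from $M$ is close, and so each divorce in it acts on two couples of $M$ that have not yet been touched. It therefore satisfies a blocking pair of $M$ and switches a square in $\cQ$. If some square in $\cQ$ is not switched, then its agents keep their partners and the blocking pair inside it survives. Thus the only stable matching that $M$ can reach is the one obtained by switching all of $\cQ$.
\end{proof}

We can now justify the lower bound stated after Theorem~\ref{thm:main}. With high probability some pair is not close, so a disordered matching exists by Lemma~\ref{lem:disorder}. By Corollary~\ref{cor:loose} below, it shares only $O(n/L)$ couples with any stable matching. Since a divorce changes two couples, at least $(1/2-o(1))n$ divorces are needed.

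\section{Probabilistic preliminaries}\label{sec:prelim}

We rely on one published result about stable matchings.

\begin{theorem}[\citealp*{pittel1989}]\label{thm:pittel}
In a uniformly random market of size $n$, the expected number of stable matchings is $(1+o(1))e^{-1}n\log n$. With high probability, the minimum and maximum over stable matchings $S$ of $\sum_m r(m,S(m))$, where the sum is over the men, are $(1+o(1))n\log n$ and $(1+o(1))n^2/\log n$ respectively. The same holds for the women.
\end{theorem}

We also use Chernoff's bound, which states that a binomial random variable with mean $\mu$ is at most $(1-\delta)\mu$ with probability at most $e^{-\delta^2\mu/2}$, and the identity
\begin{equation}\label{eq:weight}
\Prob(\omega(uz)\leq x)=x\bigl(1+\log(1/x)\bigr)\qquad(0<x\leq1).
\end{equation}
The next lemma converts between scores and ranks.

\begin{lemma}\label{lem:ranks}
With high probability, all agents $u,z$ of opposite sexes satisfy $r(u,z)\leq 2n\,s(u,z)+5L$, and satisfy $r(u,z)>n/10$ whenever $s(u,z)\geq1/8$.
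\end{lemma}

\begin{proof}
Given $s(u,z)=x$, the variable $r(u,z)-1$ has distribution $\Bin(n-1,x)$, so $\expec[2^{r(u,z)-1}]\leq e^{nx}\leq 2^{2nx}$. By Markov's inequality, the first bound fails with probability at most $2^{1-5L}=o(n^{-2})$. By Chernoff's bound, the second fails with probability $e^{-\Omega(n)}$. Now take a union bound.
\end{proof}

Call a pair \emph{tight} if both of its scores are less than $1/8$, and \emph{loose} otherwise.

\begin{corollary}\label{cor:loose}
With high probability, every stable matching has at most $40n/L$ loose couples.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pittel}, with high probability the ranks given by each sex sum to at most $2n^2/L$ in every stable matching. Hence at most $20n/L$ agents of each sex have a partner of rank greater than $n/10$, and Lemma~\ref{lem:ranks} applies.
\end{proof}

\section{Close couples can be settled}\label{sec:settle}

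We begin by proving that squares are rare and do not overlap.

\begin{proof}[Proof of Lemma~\ref{lem:squares}]
By \eqref{eq:weight}, the pairs are close independently with some probability $p\leq L^{13}/n$. The expected number of squares is at most $(np)^4\leq L^{52}$, so the first claim follows from Markov's inequality. Two distinct squares that share an agent form a connected graph of close pairs which has $v\leq7$ vertices and more than one cycle, and hence at least $v+1$ edges. The expected number of such configurations is $O\bigl(\sum_{v\leq7}n^vp^{v+1}\bigr)=O(L^{104}/n)$, which tends to $0$.
\end{proof}

Call a pair \emph{middling} if it is neither close nor very bad. We measure progress towards disorder by the potential
\[
\Psi(M)=\#\{\text{middling couples of }M\}+3\cdot\#\{\text{very bad couples of }M\}.
\]
Note that $\Psi(M)=0$ if and only if all couples of $M$ are close. A partial matching is \emph{settled} if it is a stable matching of the smaller market formed by the agents it covers. Every subset of a settled partial matching is settled.

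The next lemma is deterministic. It says that an attempt to add a close couple to a settled set either succeeds or increases $\Psi$.

\begin{lemma}\label{lem:settle}
Suppose that the squares are pairwise disjoint. Let $U$ be a settled set of close couples of a matching $M$, and suppose that $M\setminus U$ contains a close couple. Then by at most two divorces $M$ can reach a matching $M'$, with a settled set $U'\subseteq M'$ of close couples, such that either
\begin{enumerate}[label=(\roman*)]
\item $\Psi(M')=\Psi(M)$ and $\abs{U'}=\abs{U}+1$, or
\item $\Psi(M')>\Psi(M)$ and $\abs{U'}=\abs{U}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $mw$ be a close couple of $M\setminus U$. If $U\cup\{mw\}$ is settled, then (i) holds with $M'=M$. Otherwise one of $m$ and $w$ forms a blocking pair with an agent covered by $U$, and by symmetry we may assume that $m$ does. Among the women covered by $U$ with whom he forms a blocking pair, let $w'$ be his favourite, and let $m'$ be her partner. Satisfy $mw'$. If either of the new couples $mw'$ and $m'w$ is not close, then (ii) holds with $U'=U\setminus\{m'w'\}$.

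So suppose that both are close. Then $\{m,m',w,w'\}$ is a square and $\Psi$ has not changed. The set
\[
U_1=(U\setminus\{m'w'\})\cup\{mw'\}
\]
is settled. Indeed, it covers the same women as $U$, and none of them is worse off, so a pair that blocks $U_1$ and avoids $m$ would have blocked $U$. A pair that blocks $U_1$ and contains $m$ would contradict the choice of $w'$.

If $U_1\cup\{m'w\}$ is settled, then (i) holds. Otherwise there is a divorce involving $m'w$ and some couple $f\in U_1$, and we perform it. By Observation~\ref{obs:undo} we have $f\neq mw'$. The four agents in this divorce therefore differ from $\{m,m',w,w'\}$ as a set, but include $m'$ and $w$, so they do not form a square. As $m'w$ and $f$ are close, one of the two new couples is not. Thus (ii) holds with $U'=U_1\setminus\{f\}$.
\end{proof}

\section{Every matching can reach stability or disorder}\label{sec:disorder}

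In this section we prove Lemma~\ref{lem:disorder}. Say that two disjoint pairs $e$ and $f$ are \emph{compatible} if, in a matching containing both, there is a divorce that removes $e$ and $f$ and increases $\Psi$. This depends only on the scores of $e$, of $f$, and of the two \emph{cross pairs} between them. Set $\theta'=1/(nL^4)$.

\begin{lemma}\label{lem:compatible}
Condition on the scores of two disjoint pairs $e$ and $f$.
\begin{enumerate}[label=(\roman*)]
\item If both are middling, then they are compatible with probability at least $\theta/4$.
\item If $e$ is not close and $\theta'<\omega(f)\leq\theta$, then they are compatible with probability at least $L^4/(4n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=mw$ and $f=m'w'$. The pair $mw'$ blocks with probability $s(m,w)s(w',m')$, and the pair $m'w$ blocks with probability $s(m',w')s(w,m)$. The product of these two numbers is $\omega(e)\omega(f)$, so one of them is at least $\sqrt{\omega(e)\omega(f)}$. Independently, the other cross pair is very bad with probability $1/4$. Hence, with probability at least $\frac14\sqrt{\omega(e)\omega(f)}$, some divorce removes $e$ and $f$ and creates a very bad couple. This increases $\Psi$ provided that neither $e$ nor $f$ is very bad. This proves (i), and since $\sqrt{\theta\theta'}=L^4/n$ it also proves (ii) when $e$ is middling.

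It remains to prove (ii) when $e$ is very bad. One of the scores of $f$ is at least $\sqrt{\theta'}$, and by symmetry we may assume that this is $y=s(w',m')$. Consider the event that
\[
s(m,w')\in[1/4,1/2),\qquad s(w',m)\in[y/2,y),\qquad m'w\text{ is very bad}.
\]
Its probability is $y/32\geq\sqrt{\theta'}/32\geq L^4/(4n)$. If it occurs, then $mw'$ blocks and has weight at least $\sqrt{\theta'}/8>\theta$. The divorce then replaces couples that contribute $3$ to $\Psi$ by couples that contribute at least $4$.
\end{proof}

The following lemma is the key step. It applies even when only one couple fails to be close.

\begin{lemma}\label{lem:grow}
With high probability, the following holds for every matching $M$. If the set $U$ of all close couples of $M$ is settled and $N\leq\abs{U}<n$, then some couple in $U$ is compatible with some couple in $M\setminus U$.
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, the expected number of pairs of weight at most $\theta'$ is $O(n/L^3)=o(N)$. So with high probability there are at most $N/2$ of them, and then at least $N/2$ couples of any such $U$ have weight greater than $\theta'$.

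Fix a matching $M$ and a set $U\subseteq M$ with $\abs{M\setminus U}=k\geq1$. Let $\mathcal{A}(M,U)$ be the event that $U$ is settled, that $U$ is the set of close couples of $M$, and that at least $N/2$ couples of $U$ have weight greater than $\theta'$. This event is determined by the scores of the couples of $M$ and the scores among the agents covered by $U$. Reveal these scores, and suppose that the event occurs. For $e\in M\setminus U$ and $f\in U$ the cross pairs have not been revealed, and different choices of $(e,f)$ have different cross pairs. By Lemma~\ref{lem:compatible}(ii), the conditional probability that no such $e$ and $f$ are compatible is at most
\[
\Bigl(1-\frac{L^4}{4n}\Bigr)^{kN/2}\leq e^{-kL^2/8}.
\]

We now sum over $M$ and $U$. There are $\binom nk^2k!\leq n^{2k}$ choices for $M\setminus U$. For each choice, the sum over $U$ of the probability that $U$ is settled is the expected number of stable matchings in a random market of size $n-k$. By Theorem~\ref{thm:pittel}, this is $O(n^2)$ uniformly in $k$. Therefore the probability that there exist $M$ and $U$ for which $\mathcal{A}(M,U)$ occurs but no compatible $e$ and $f$ exist is
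\[
O\Bigl(\sum_{k\geq1}n^{2k+2}e^{-kL^2/8}\Bigr)=o(1).\qedhere
\]
\end{proof}

When there are many middling couples, a crude union bound is enough.

\begin{lemma}\label{lem:middling}
With high probability, every matching with at least $2N$ middling couples contains two compatible middling couples.
\end{lemma}

\begin{proof}
Fix partial matchings $E$ and $F$ of size $N$ that cover disjoint sets of agents. There are at most $n^{4N}$ choices. Reveal the scores of their pairs, and suppose that all are middling. By Lemma~\ref{lem:compatible}(i), the probability that no $e\in E$ and $f\in F$ are compatible is at most $e^{-\theta N^2/4}\leq e^{-NL^{10}/4}=o(n^{-4N})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disorder}]
Assume the conclusions of Lemmas~\ref{lem:squares}, \ref{lem:grow} and~\ref{lem:middling}. We maintain a matching, still denoted $M$, and a settled set $U$ of close couples of $M$, starting with $U=\emptyset$. In each round we carry out the first of the following steps that applies.
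\begin{enumerate}
\item If $M\setminus U$ contains a close couple, apply Lemma~\ref{lem:settle}.
\item If $N\leq\abs{U}<n$, perform a divorce given by Lemma~\ref{lem:grow}, and delete from $U$ the couple of $U$ that it removes.
\item If $M$ has at least $2N$ middling couples, perform a divorce given by Lemma~\ref{lem:middling}, leaving $U$ unchanged.
\end{enumerate}
Each round uses at most two divorces, does not decrease $\Psi(M)$, and increases $2\Psi(M)+\abs{U}$ by at least $1$. Each couple contributes at most $6$ to this last quantity. So the process stops after at most $6n$ rounds and $12n$ divorces.

When it stops, $U$ is the set of all close couples, and one of two things happens. If $\abs{U}=n$, then $M$ is stable and $\Psi(M)=0$. Otherwise there are fewer than $N$ close couples and fewer than $2N$ middling couples, so $M$ is disordered. If the initial matching has a couple that is not close, then $\Psi$ is positive throughout, and only the second outcome is possible.
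\end{proof}

\section{Every disordered matching can reach every stable matching}\label{sec:finish}

It remains to prove Lemma~\ref{lem:finish}. We first list the properties of the scores that we need, after which the argument is deterministic. We then show how to use the very bad couples to marry chosen agents, and finally assemble the stable matching.

\subsection{Random scores have many patterns}

Set $\gamma=10^{-4}$, $t=n^{-0.9}$ and $\eta=n^{-1/3}$. A pair is \emph{bad} if both of its scores are at least $1/8$, and \emph{very tight} if both are at most $t$. A \emph{window} is an interval $[i/8,j/8)$ with integers $0\leq i<j\leq8$.

\begin{lemma}\label{lem:patterns}
With high probability, all of the following hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P:deg} For any distinct agents $u,v$ of the same sex and any windows $I_1,\dots,I_4$, at least $2\gamma n$ agents $z$ satisfy $s(u,z)\in I_1$, $s(z,u)\in I_2$, $s(v,z)\in I_3$ and $s(z,v)\in I_4$.
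\item\label{P:cross} For any partial matchings $E,F$ of size $\lceil\gamma n/4\rceil$ covering disjoint sets of agents, there are $mw\in E$ and $m'w'\in F$ such that $mw'$ is very bad and both scores of $m'w$ lie in $[1/4,1/2)$. Here $m$ and $m'$ are the men.
\item\label{P:few} There are at most $n^{0.3}$ very tight pairs.
\item\label{P:exit} Let $T$ be a partial matching with $1\leq\abs{T}\leq n/2$ that contains no very tight pair. Then there are $uv\in T$ and an agent $z$, lying in no pair of $T$ and in no very tight pair, such that $s(u,z)\leq t<s(u,v)$ and $s(z,u)\in[1/8,1/2)$.
\item\label{P:isolated} If $uv$ is very tight, $z\neq v$ and $s(u,z)\leq t$, then $s(z,u)\leq1-\eta$, and $z$ forms no very tight pair with any agent other than $u$.
\item\label{P:bottom} For any distinct agents $v,z$ of the same sex, at least $\sqrt n$ agents $a$ satisfy $s(z,a)>1-\eta$ and $s(v,a)\geq1/2$.
\end{enumerate}
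\end{lemma}

\begin{proof}
The counts in \ref{P:deg} and \ref{P:bottom} are binomial, with means at least $n/8^4>2.4\gamma n$ and $n^{2/3}/2$ respectively. Both properties follow from Chernoff's bound and a union bound over $O(n^2)$ choices.

For \ref{P:cross}, put $k=\lceil\gamma n/4\rceil$. Each of the $k^2$ choices of $mw$ and $m'w'$ succeeds independently with probability $1/64$, so the failure probability is at most $n^{4k}e^{-k^2/64}=o(1)$.

The expected number of very tight pairs is $n^2t^2=n^{0.2}$, and the expected number of violations of \ref{P:isolated} is at most $2n^3t^3\eta+2n^4t^5=o(1)$. Markov's inequality gives \ref{P:few} and \ref{P:isolated}.

For \ref{P:exit}, condition on the set $\Sigma$ of very tight pairs, and suppose that $\abs{\Sigma}\leq n^{0.3}$. The pairs outside $\Sigma$ are then independent, each with scores uniform on $[0,1)^2\setminus[0,t]^2$. Fix $T$ with $T\cap\Sigma=\emptyset$ and $\abs{T}=k\leq n/2$, and reveal the scores of its pairs. From each pair of $T$ choose an agent $u$ who gives the other a score greater than $t$. For each such $u$, at least $n/3$ agents $z$ of the opposite sex lie in no pair of $T\cup\Sigma$. The resulting pairs $uz$ are all different and lie outside $T\cup\Sigma$, and each has the required scores with probability at least $3t/8$. So $T$ violates \ref{P:exit} with probability at most $e^{-knt/8}$. Finally, $\sum_{k\geq1}n^{2k}e^{-kn^{0.1}/8}=o(1)$.
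\end{proof}

\subsection{Agents in loose couples can be married to each other}

From now on we assume \ref{P:deg}--\ref{P:bottom}. Suppose that the current matching comes with a distinguished set of very bad couples, called the \emph{reserve}. A couple leaves the reserve when a divorce removes it, and no couple is ever added to the reserve. In this subsection we assume that the reserve has at least $(1-\gamma/4)n$ couples at all times.

We first marry two large sets, then an agent and a large set, and then two agents.

\begin{lemma}\label{lem:setset}
Let $A$ and $B$ be sets of at least $\gamma n$ agents each, one consisting of men and the other of women, and let $e$ be any pair. There is a divorce that removes two reserve couples other than $e$, and creates one bad couple and one very bad couple, the latter having an agent in $A$ and an agent in $B$.
\end{lemma}

\begin{proof}
Say that $A$ consists of men. At least $3\gamma n/4-1$ reserve couples other than $e$ have their man in $A$, and at least as many have their woman in $B$. So we can choose disjoint sets $E$ and $F$ of $\lceil\gamma n/4\rceil$ couples, of the first and second kind respectively. Take $mw\in E$ and $m'w'\in F$ as in \ref{P:cross}. Both couples are very bad, so $m'w$ blocks. Satisfying it creates the bad couple $m'w$ and the very bad couple $mw'$.
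\end{proof}

\begin{lemma}\label{lem:agentset}
Let $u$ be an agent in a loose couple $e$, and let $Z$ be a set of at least $\gamma n$ agents, each of whom forms a bad pair with $u$. By four divorces we can replace $e$ and four reserve couples other than $e$ by five bad couples, one of which consists of $u$ and an agent of $Z$.
\end{lemma}

\begin{proof}
Write $e=ab$ with $s(b,a)\geq1/8$. Here $a$ may be of either sex, and $u$ may be either $a$ or $b$. Choose sets $Z_a$ and $Z_b$ of at least $\gamma n$ agents who form bad pairs with $a$ and with $b$ respectively, taking $Z_u=Z$ and using \ref{P:deg} for the other set.

By \ref{P:deg} and Lemma~\ref{lem:setset}, one divorce avoiding $e$ creates a very bad couple $cd$ with
\[
d\in Z_a,\qquad s(c,b)\in[1/4,1/2),\qquad s(b,c)<1/8 .
\]
Now $cb$ blocks, and satisfying it creates $cb$ and $ad$. In the same way, a third divorce, between two reserve couples, creates a very bad couple $c'd'$ with
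\[
c'\in Z_b,\qquad s(c,d')\in[1/8,1/4),\qquad s(d',c)\in[1/8,1/2).
\]
Now $cd'$ blocks, and satisfying it creates $cd'$ and $c'b$. The five new couples are $ad$, $cd'$, $c'b$ and one further couple from each application of Lemma~\ref{lem:setset}, and all of them are bad.
\end{proof}

\begin{lemma}\label{lem:join}
Let $m$ be a man and $w$ a woman who lie in two different loose couples. By nine divorces we can reach a matching containing $mw$. Apart from these two couples, only reserve couples are lost, and apart from $mw$, all new couples are bad.
\end{lemma}

\begin{proof}
By \ref{P:deg} and Lemma~\ref{lem:agentset}, we can give $m$ a partner $b\neq w$ with $s(m,b)\geq1/8$ and $s(b,m)\geq1/2$. Afterwards the couple containing $w$ is either unchanged or bad, so it is still loose. By \ref{P:deg} and Lemma~\ref{lem:agentset} again, we can give $w$ a partner $a$ with
\[
s(w,a)\geq1/8,\qquad s(a,w)\geq1/2,\qquad s(a,b),\,s(b,a)\in[1/8,1/2).
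\]
This does not affect $mb$, which is new and hence not in the reserve. Now $ab$ blocks. Satisfying it creates the bad couple $ab$ and marries the abandoned partners $m$ and $w$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:finish}}

The final part of each path is supplied by an elementary fact that holds in every market.

\begin{lemma}\label{lem:dominate}
Let $S$ be a stable matching, and let $M$ be a matching in which no agent prefers their partner to their partner in $S$. Then $M$ can reach $S$ by at most $n$ divorces.
\end{lemma}

\begin{proof}
Call a couple \emph{content} if one of its members prefers it to their couple in $S$. We show by induction on $\abs{M\setminus S}$ that, if $M$ has at most one content couple, then it can reach $S$ by at most $\abs{M\setminus S}$ divorces.

Suppose that $M\neq S$. Let $uv$ be the content couple if there is one, and any couple of $M\setminus S$ otherwise. Since $uv$ does not block $S$, one of its members, say $u$, prefers $z=S(u)$ to their current partner. The couple of $M$ containing $z$ is not $uv$ and is not in $S$. It is therefore not content, and $z$ prefers $u$ to $M(z)$. So $uz$ blocks $M$. Satisfying it removes two couples outside $S$ and creates $uz\in S$. The only couple that can now be content is the other new one, and induction applies.
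\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
Assume the conclusions of Lemma~\ref{lem:patterns} and Corollary~\ref{cor:loose}. Fix a disordered matching and a stable matching $S$. Let the reserve consist initially of all very bad couples that are not in $S$, of which there are at least $n-3N-40n/L$. The three stages below use $O(n/L)$ divorces in total, and each divorce removes at most two reserve couples. So the reserve always has at least $(1-\gamma/4)n$ couples, and Lemmas~\ref{lem:agentset} and~\ref{lem:join} remain available. Initially at most $3N$ couples are not bad, and in particular at most $3N$ are tight.

\medskip\noindent\emph{Stage 1: making every tight couple very tight.}
Let $T$ be the set of tight couples that are not very tight, and suppose that $T\neq\emptyset$. Take $uv\in T$ and $z$ as in \ref{P:exit}. Then $z$ lies in a loose couple. By \ref{P:deg}, applied to $z$ and $v$, and Lemma~\ref{lem:agentset}, we can give $z$ a partner $z'$ such that $s(z,z')\geq1/2$ and both $zz'$ and $vz'$ are bad. This does not change the set of tight couples. Now $uz$ blocks, since $s(u,z)<s(u,v)$ and $s(z,u)<1/2$. Satisfying it creates $uz$, which is loose because $s(z,u)\geq1/8$, and the bad couple $vz'$.

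These five divorces reduce the number of tight couples, and do not increase the number of couples that are not bad. After at most $3N$ repetitions every tight couple is very tight. By \ref{P:few}, at most $n^{0.3}$ couples are then tight.

\medskip\noindent\emph{Stage 2: removing the tight couples outside $S$.}
Throughout this stage there will be at most $n^{0.3}$ tight couples, each of which is very tight or in $S$. Suppose that $uv$ is a tight couple outside $S$. Since $S$ is stable, we may assume that $u$ prefers $z=S(u)$ to $v$, so that $s(u,z)<t$. The couple containing $z$ is not in $S$, and by \ref{P:isolated} it is not very tight. It is therefore loose. By \ref{P:bottom}, there is an agent $a$ in a loose couple with $s(z,a)>1-\eta$ and $s(v,a)\geq1/2$. Marry $z$ and $a$ using Lemma~\ref{lem:join}, unless they are already married. By \ref{P:isolated} we have $s(z,u)\leq1-\eta$, so $uz$ now blocks. Satisfying it creates $uz\in S$ and the loose couple $va$.

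This takes at most ten divorces. It reduces the number of tight couples outside $S$, does not increase the total number of tight couples, and increases the number of couples that are not bad by at most one. After at most $n^{0.3}$ repetitions every tight couple is in $S$, and at most $4N$ couples are not bad.

\medskip\noindent\emph{Stage 3: forming the difficult couples of $S$.}
Let $J$ be the set of couples of $S$ that are loose, or that contain an agent whose couple at the start of this stage is not bad. Then $\abs{J}\leq40n/L+8N$. Consider each $mw\in J$ in turn. If $mw$ is not already a couple, then the couples containing $m$ and $w$ are not in $S$, so they are loose, and we marry $m$ and $w$ using Lemma~\ref{lem:join}. No couple of $S$ is lost, since the reserve is disjoint from $S$, and every new couple is bad or in $S$. In particular, every tight couple is still in $S$. After at most $9\abs{J}$ divorces we obtain a matching $M$ with $J\subseteq M$.

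\medskip
Let $u$ be an agent with $M(u)\neq S(u)$. The couple of $S$ containing $u$ is not in $J$. It is therefore tight, and $u$ was in a bad couple at the start of Stage~3. Every couple outside $S$ that was gained in that stage is bad, so $u$ is still in a bad couple. Hence
\[
s(u,S(u))<1/8\leq s(u,M(u)).
\]
By Lemma~\ref{lem:dominate}, $M$ can reach $S$ by at most $n$ further divorces, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abeledo and Rothblum(1995)]{abeledo1995}
H.~Abeledo and U.~G. Rothblum.
Paths to marriage stability.
\emph{Discrete Applied Mathematics}, 63(1):1--12, 1995.

\bibitem[Ackermann et~al.(2011)Ackermann, Goldberg, Mirrokni, R{\"o}glin, and V{\"o}cking]{ackermann2011}
H.~Ackermann, P.~W. Goldberg, V.~S. Mirrokni, H.~R{\"o}glin, and B.~V{\"o}cking.
Uncoordinated two-sided matching markets.
\emph{SIAM Journal on Computing}, 40(1):92--106, 2011.

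\bibitem[Cechl{\'a}rov{\'a} et~al.(2019)Cechl{\'a}rov{\'a}, Cseh, and Manlove]{cechlarova2019}
K.~Cechl{\'a}rov{\'a}, {\'A}.~Cseh, and D.~F. Manlove.
Selected open problems in matching under preferences.
\emph{Bulletin of the EATCS}, 128, 2019.

\bibitem[Chen(2019)]{chen2019}
J.~Chen.
Reaching stable marriage via divorces is hard.
arXiv:1906.12274, 2019.

\bibitem[Gale and Shapley(1962)]{gale1962}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem[Gusfield and Irving(1989)]{gusfield1989}
D.~Gusfield and R.~W. Irving.
\emph{The Stable Marriage Problem: Structure and Algorithms}.
MIT Press, 1989.

\bibitem[Johnston et~al.(2023)Johnston, Savery, Scott, and Tarbush]{johnston2023}
T.~Johnston, M.~Savery, A.~Scott, and B.~Tarbush.
Game connectivity and adaptive dynamics.
arXiv:2309.10609, 2023.

\bibitem[Johnston et~al.(2026)Johnston, Savery, Scott, and Tarbush]{johnston2026}
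T.~Johnston, M.~Savery, A.~Scott, and B.~Tarbush.
Game connectivity and adaptive dynamics in many-action games.
arXiv:2601.05965, 2026.

\bibitem[Knuth(1976)]{knuth1976}
D.~E. Knuth.
\emph{Mariages stables et leurs relations avec d'autres probl{\`e}mes combinatoires}.
Les Presses de l'Universit{\'e} de Montr{\'e}al, 1976.
English translation: CRM Proceedings and Lecture Notes 10, American Mathematical Society, 1997.

\bibitem[Manlove(2013)]{manlove2013}
D.~F. Manlove.
\emph{Algorithmics of Matching Under Preferences}.
World Scientific, 2013.

\bibitem[Pittel(1989)]{pittel1989}
B.~Pittel.
The average number of stable matchings.
\emph{SIAM Journal on Discrete Mathematics}, 2(4):530--549, 1989.

\bibitem[Pittel(1992)]{pittel1992}
B.~Pittel.
On likely solutions of a stable marriage problem.
\emph{Annals of Applied Probability}, 2(2):358--401, 1992.

\bibitem[Roth and Vande~Vate(1990)]{roth1990}
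A.~E. Roth and J.~H. Vande~Vate.
Random paths to stability in two-sided matching.
\emph{Econometrica}, 58(6):1475--1480, 1990.

\bibitem[Rudov(2024)]{rudov2024}
K.~Rudov.
Fragile stable matchings.
arXiv:2403.12183, 2024.

\bibitem[Tamura(1993)]{tamura1993}
A.~Tamura.
Transformation from arbitrary matchings to stable matchings.
\emph{Journal of Combinatorial Theory, Series A}, 62(2):310--323, 1993.

\bibitem[Tan and Su(1995)]{tan1995}
J.~J.~M. Tan and W.~C. Su.
On the divorce digraph of the stable marriage problem.
\emph{Proceedings of the National Science Council, Republic of China, Part A}, 19(5):342--354, 1995.

\bibitem[Wilson(1972)]{wilson1972}
L.~B. Wilson.
An analysis of the stable marriage assignment algorithm.
\emph{BIT}, 12:569--575, 1972.

\end{thebibliography}

\end{document}
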